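\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathsf{M}}
\newcommand{\gain}{\mathsf{G}}
\newcommand{\bool}{\mathsf{b}}
\newcommand{\maj}{\mathsf{Maj}}
\newcommand{\binent}{\mathsf{h_b}}
\newcommand{\dfn}{:=}

\begin{document}

\title{A Short Proof of the Optimality of Majority\\ for Prediction under Quadratic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform binary vector $X^n$ is sent through a binary symmetric channel, and
the output is predicted sequentially under quadratic loss with the help of a
single bit $\bool(X^n)$. Weinberger and Shayevitz proved that majority is an
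asymptotically optimal choice of $\bool$ when there is no noise, and that with
noise it beats dictator if the noise is weak and loses to it if the noise is
strong. We give a short proof of both of their theorems. Rather than analyze
the optimal predictor, we write down a suboptimal one whose predictions are
uniformly small and whose cost telescopes up to a vanishing error. The same
predictor serves with and without noise, for any tie-breaking rule. Both bounds
on the noisy cost of majority come out in a stronger form.
\end{abstract}

\section{Introduction and Problem Statement}

Let $X^n$ be uniform on $\{-1,1\}^n$, and let $Y^n$ be the corresponding output
of a binary symmetric channel with crossover probability
$\alpha\in[0,\frac12]$. That is, $Y_k=X_kZ_k$, where the signs $Z_k$ are
i.i.d., independent of $X^n$, and have mean $\rho\dfn1-2\alpha$. Courtade and
Kumar \cite{CK} conjectured that every $\bool:\{-1,1\}^n\to\{-1,1\}$
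satisfies\footnote{Entropy and mutual information are measured in bits, and
$\binent$ is the binary entropy function. We write $\ln$ for the natural
logarithm.}
\begin{equation}
I(\bool(X^n);Y^n)\le1-\binent(\alpha),\label{eq:CK}
\end{equation}
which is the value attained by the \emph{dictator} function $x^n\mapsto x_1$.
Several proofs of (\ref{eq:CK}) appeared in 2026 (e.g.,
\cite{Chen,KyTran,MB,KS}). We will not need this inequality.

By the chain rule, (\ref{eq:CK}) says that dictator is the most helpful bit for
predicting $Y^n$ sequentially under logarithmic loss. Weinberger and Shayevitz
\cite{WS} posed the same question for \emph{quadratic loss}. The best forecast
of the event $\{Y_k=1\}$ is $Q_k\dfn\P[Y_k=1|Y^{k-1},\bool(X^n)]$, and its
total cost is the \emph{sequential mean squared error} (SMSE)
\begin{equation}
\m(Y^n|\bool(X^n))\dfn\sum_{k=1}^n\E\left[Q_k(1-Q_k)\right].
\end{equation}
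They found that in the noiseless case the asymptotically optimal function is
majority, and they compared majority with dictator under noise.

To our knowledge, the proof in \cite{WS} is the only one available. It bounds
the SMSE from below by Pinsker's inequality, and then shows that for majority
this inequality is nearly tight, because $Q_k$ is usually close to $\frac12$.
The second step takes most of the work. It requires binomial estimates for
threshold sets, a bound on the probability of atypical pasts, and separate
treatments of the first and last time points. A further round of such estimates
is needed when the past is noisy.

In this paper we avoid that step. Any predictor gives an upper bound on the
SMSE, so we are free to choose one that is \emph{always} close to $\frac12$. We
obtain it by replacing the sharp threshold of majority with a smooth one. Its
analysis (Lemma~\ref{lem:main}) consists of a telescoping product and a Taylor
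bound for the logarithm.

The construction has classical relatives. Cover \cite{Cover} (see also
\cite[Lemma~1]{RS}) turned a function that varies slowly on the cube into a
predictor for the $0$--$1$ loss, by averaging over a uniformly random future.
We use the same averaging in multiplicative form. The resulting predictor is a
discrete analog of the F\"ollmer drift, whose energy equals twice a relative
entropy \cite{Follmer}, \cite[Theorem~2]{Lehec}. The idea that small biases
make quadratic and logarithmic loss interchangeable in this problem is from
\cite{WS}.

\section{Results}

Let $S(x^n)\dfn\sum_{k=1}^nx_k$. The majority function $\maj(x^n)$ is the sign
of $S(x^n)$ when this sum is nonzero. Its values on the remaining inputs may be
chosen arbitrarily. All $o(1)$ terms refer to $n\to\infty$ with $\alpha$ fixed.

\begin{thm}[Noiseless case \cite{WS}]\label{thm:noiseless}
Every Boolean function $\bool$ satisfies
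\begin{equation}
\m(X^n|\bool(X^n))\ge\frac{n-2\ln2}{4},\label{eq:noiseless-lower}
\end{equation}
while
\begin{equation}
\m(X^n|\maj(X^n))\le\frac{n-2\ln2}{4}+o(1).\label{eq:noiseless-maj}
\end{equation}
\end{thm}

\begin{thm}[Noisy case]\label{thm:noisy}
Let $\alpha\in(0,\frac12]$. Every Boolean function $\bool$ satisfies
\begin{equation}
\m(Y^n|\bool(X^n))\ge\frac{n-2\ln2\cdot(1-2\alpha)^2}{4}.\label{eq:noisy-lower}
\end{equation}
With $\mu(\alpha)\dfn\binent\left(\frac{\arccos(1-2\alpha)}{\pi}\right)$,
majority satisfies
\begin{equation}
\m(Y^n|\maj(X^n))\le\frac{n-2\ln2\cdot[1-\mu(\alpha)]}{4}+o(1)
\label{eq:noisy-maj-upper}
\end{equation}
and
\begin{equation}
\m(Y^n|\maj(X^n))\ge\frac{n-\frac{(1-2\alpha)^2}{2\pi\alpha(1-\alpha)}}{4}-o(1).
\label{eq:noisy-maj-lower}
\end{equation}
\end{thm}

Theorem~\ref{thm:noisy} implies the noisy case theorem of \cite{WS}. There, the
term $1-\mu(\alpha)$ in (\ref{eq:noisy-maj-upper}) is multiplied by
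$(1-2\alpha)^2\le1$, and a further $O((1-2\alpha)^4)$ is subtracted from the
right-hand side of (\ref{eq:noisy-maj-lower}).

The SMSE of dictator is $\frac14[n-(1-2\alpha)^2]$. So, for large $n$, majority
is better than dictator whenever $2\ln2\cdot[1-\mu(\alpha)]>(1-2\alpha)^2$,
which holds for all small $\alpha$. It is worse whenever $\alpha<\frac12$ and
$2\pi\alpha(1-\alpha)>1$, which holds for all $\alpha\in[0.2,\frac12)$.

We prove Theorem~\ref{thm:noiseless} in Section~\ref{sec:noiseless} and
Theorem~\ref{thm:noisy} in Section~\ref{sec:noisy}. In both, we write
$B\dfn\bool(X^n)$ and $U_k\dfn\E[Y_k|Y^{k-1},B]=2Q_k-1$, and work with the
\emph{gain}
\begin{equation}
\gain_\alpha(\bool)\dfn n-4\,\m(Y^n|B)=\sum_{k=1}^n\E[U_k^2].
\end{equation}
We also use the continuous function on $[-1,1]$
\begin{equation}
\varphi(t)\dfn2\ln2\cdot\left[1-\binent\left(\tfrac{1-t}{2}\right)\right]
=(1+t)\ln(1+t)+(1-t)\ln(1-t)=\sum_{j=1}^\infty\frac{t^{2j}}{j(2j-1)}.
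\label{eq:phi}
\end{equation}
The series shows that $t^2\le\varphi(t)\le-\ln(1-t^2)$. The first of these is
Pinsker's inequality.

\section{Proof of the Noiseless Case Theorem}\label{sec:noiseless}

We must show that the noiseless gain never exceeds $2\ln2$, and that it
approaches this value for majority. The first claim follows from Pinsker's
inequality, as in \cite{WS}. For the second, we build a predictor from an
arbitrary slowly varying function $f$, and then take $f$ to be a smoothed
majority. Only the very last step uses $\alpha=0$, so we keep $\alpha$ general
until then. Note that $Y^n$ is uniform for every $\alpha$.

\begin{IEEEproof}[Proof of (\ref{eq:noiseless-lower})]
The chain rule gives $I(B;Y^n)=\sum_k[1-H(Y_k|Y^{k-1},B)]$. Hence
\begin{equation}
\gain_\alpha(\bool)\le\sum_{k=1}^n\E[\varphi(U_k)]=2\ln2\cdot I(B;Y^n)\le2\ln2.
\label{eq:pinsker}
\end{equation}
\end{IEEEproof}

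\begin{lem}\label{lem:main}
Let $\theta\in[0,1)$ and $f:\{-1,1\}^n\to[-\theta,\theta]$. Suppose that
$\E[f(Y^n)]=0$, and that flipping one coordinate changes $f$ by at most
$2\delta$. Then, for every $\alpha$ and every $\bool$,
\begin{equation}
\gain_\alpha(\bool)\ge2\,\E\left[\ln\left(1+Bf(Y^n)\right)\right]
-\frac{2n}{3}\left(\frac{\delta}{1-\theta}\right)^3.
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $F_k\dfn\E[f(Y^n)|Y^k]$, with no conditioning on $B$, so that $F_0=0$ and
$F_n=f(Y^n)$. Since $Y^n$ is uniform, $F_k=F_{k-1}+Y_kD_k$, where
\[
D_k\dfn\tfrac12\,\E\left[f(Y^{k-1},1,Y_{k+1}^n)-f(Y^{k-1},-1,Y_{k+1}^n)
\,\middle|\,Y^{k-1}\right]\in[-\delta,\delta].
\]
We predict $Y_k$ by
\[
V_k\dfn\frac{BD_k}{1+BF_{k-1}}.
\]
This is the conditional mean of $Y_k$ for an observer who believes that, given
$B$, the law of $Y^n$ is $2^{-n}(1+Bf(y^n))$. It is a function of
$(Y^{k-1},B)$, and it satisfies
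\begin{equation}
|V_k|\le\frac{\delta}{1-\theta},\qquad
1+Y_kV_k=\frac{1+BF_k}{1+BF_{k-1}}>0.\label{eq:telescope}
\end{equation}
For all $t>-1$ we have $2t-t^2\ge2\ln(1+t)-\frac23t^3$, because the difference
of the two sides vanishes at $0$ and has derivative $2t^3/(1+t)$. Using
$(U_k-V_k)^2\ge0$, and then this inequality with $t=Y_kV_k$, we get
\[
\E[U_k^2]\ge\E[2U_kV_k-V_k^2]=\E[2Y_kV_k-V_k^2]
\ge2\,\E[\ln(1+Y_kV_k)]-\frac23\left(\frac{\delta}{1-\theta}\right)^3.
\]
Now sum over $k$. By (\ref{eq:telescope}), the logarithms telescope to
$\ln(1+Bf(Y^n))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (\ref{eq:noiseless-maj})]
Let $B=\maj(X^n)$, fix $\theta\in[0,1)$, and take
\[
f_n(y^n)\dfn\theta\tanh\left(n^{-2/5}S(y^n)\right).
\]
This function is odd, so it has mean zero, and Lemma~\ref{lem:main} applies
with $\delta=n^{-2/5}$. As $n\delta^3\to0$,
\begin{equation}
\gain_\alpha(\maj)\ge2\,\E\left[\ln\left(1+Bf_n(Y^n)\right)\right]-o(1).
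\label{eq:smooth}
\end{equation}
The central limit theorem gives $n^{-2/5}|S(Y^n)|\to\infty$ in probability, so
\begin{equation}
|f_n(Y^n)|\to\theta\quad\text{in probability}.\label{eq:saturate}
\end{equation}
If $\alpha=0$, then $Bf_n(Y^n)=|f_n(Y^n)|$, however ties are broken. By bounded
convergence, $\liminf_n\gain_0(\maj)\ge2\ln(1+\theta)$. Letting
$\theta\uparrow1$ proves (\ref{eq:noiseless-maj}).
\end{IEEEproof}

\section{Proof of the Noisy Case Theorem}\label{sec:noisy}

As in \cite{WS}, we reduce (\ref{eq:noisy-lower}) to the noiseless bound. For
(\ref{eq:noisy-maj-upper}) we reuse (\ref{eq:smooth}), and only need to know
how often noise reverses the majority. For (\ref{eq:noisy-maj-lower}) we follow
\cite{WS} in combining (\ref{eq:pinsker}) with a Gaussian approximation, but a
classical inequality takes the place of their truncated Taylor expansion.

\begin{IEEEproof}[Proof of (\ref{eq:noisy-lower})]
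Since the $Z_k$ are independent of each other and of $X^n$,
\[
\E[Y_k|X^{k-1},Z^{k-1},B]=\rho\,\E[X_k|X^{k-1},B].
\]
Averaging the left-hand side given $(Y^{k-1},B)$ yields $U_k$. Jensen's
inequality and (\ref{eq:pinsker}) therefore give
$\gain_\alpha(\bool)\le\rho^2\gain_0(\bool)\le2\ln2\cdot\rho^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (\ref{eq:noisy-maj-upper})]
Let $p\dfn\arccos(\rho)/\pi\in(0,\frac12]$. By the central limit theorem,
$(S(X^n),S(Y^n))/\sqrt n$ converges in distribution to a pair of standard
Gaussians with correlation $\rho$. So, by Sheppard's formula
(Lemma~\ref{lem:sheppard}), the product $S(X^n)S(Y^n)$ is positive with
probability $1-p+o(1)$ and negative with probability $p+o(1)$. On these two
events, $Bf_n(Y^n)$ equals $|f_n(Y^n)|$ and $-|f_n(Y^n)|$, respectively. Then
(\ref{eq:smooth}), (\ref{eq:saturate}) and bounded convergence give
\[
\liminf_{n\to\infty}\gain_\alpha(\maj)\ge2(1-p)\ln(1+\theta)+2p\ln(1-\theta).
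\]
Choose $\theta=1-2p$. By (\ref{eq:phi}), the right-hand side is then
$\varphi(1-2p)=2\ln2\cdot[1-\mu(\alpha)]$.
\end{IEEEproof}

For the last bound, let $\Phi$ be the standard Gaussian distribution function,
and put
\[
\sigma\dfn\frac{\rho}{\sqrt{1-\rho^2}},\qquad
\psi(t)\dfn2\Phi(\sigma t)-1,\qquad T_n\dfn\frac{S(Y^n)}{\sqrt n}.
\]
We use two known facts. The first underlies the Gaussian approximation in
\cite{WS}, which is credited there to a private communication. The second is
due to Williams \cite{Williams} and P\'olya \cite{Polya}. Both are proved in
Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:posterior}
For fixed $\alpha\in(0,\frac12]$, we have
$\E[\maj(X^n)|Y^n]=\psi(T_n)+O(n^{-1/2})$, uniformly in $Y^n$.
\end{lem}

\begin{lem}\label{lem:polya}
For every real $t$, we have $(2\Phi(t)-1)^2\le1-e^{-2t^2/\pi}$.
\end{lem}

\begin{IEEEproof}[Proof of (\ref{eq:noisy-maj-lower})]
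By (\ref{eq:pinsker}), Lemma~\ref{lem:posterior} and the uniform continuity of
$\varphi$,
\begin{equation}
\gain_\alpha(\maj)\le2\ln2\cdot[1-H(B|Y^n)]
=\E\left[\varphi\left(\E[B|Y^n]\right)\right]
=\E[\varphi(\psi(T_n))]+o(1).\label{eq:gaussian}
\end{equation}
Lemma~\ref{lem:polya} gives
$\varphi(\psi(t))\le-\ln(1-\psi(t)^2)\le\frac2\pi\sigma^2t^2$. Since
$\E[T_n^2]=1$,
\[
\gain_\alpha(\maj)\le\frac{2\sigma^2}{\pi}+o(1)
=\frac{(1-2\alpha)^2}{2\pi\alpha(1-\alpha)}+o(1).
\]
\end{IEEEproof}

\begin{rem}
Although the theorems do not require it, Lemma~\ref{lem:main} also shows that
(\ref{eq:gaussian}) is asymptotically tight. Apply it with
$f(Y^n)=\theta\psi(T_n)$, for which $\delta=O(n^{-1/2})$, and abbreviate
$\psi=\psi(T_n)$. By Lemma~\ref{lem:posterior}, up to a uniform $o(1)$ term,
$2\,\E[\ln(1+B\theta\psi)|Y^n]$ equals
\[
(1+\psi)\ln(1+\theta\psi)+(1-\psi)\ln(1-\theta\psi)
=\varphi(\theta\psi)+(1-\theta)\psi\ln\frac{1+\theta\psi}{1-\theta\psi}
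\ge\varphi(\theta\psi).
\]
Letting $n\to\infty$ and then $\theta\uparrow1$, and comparing with
(\ref{eq:gaussian}), we obtain
$\lim_n\gain_\alpha(\maj)=\E[\varphi(\psi(N))]$ for every
$\alpha\in(0,\frac12]$, where $N$ is a standard Gaussian.
\end{rem}

\section{Discussion and Open Problems}

The proof of optimality rests on one property of majority: it can be
approximated by functions whose increments $\delta$ satisfy $n\delta^3\to0$.
Smoothing the threshold over any window of width between $n^{1/3}$ and
$n^{1/2}$ achieves this. The lower end makes the Taylor error vanish, and the
upper end makes the smoothing invisible on typical inputs. Dictator admits no
such approximation, and its noiseless gain is $1$ rather than $2\ln2$.

Combining (\ref{eq:pinsker}) with (\ref{eq:CK}) sharpens (\ref{eq:noisy-lower})
to $\gain_\alpha(\bool)\le2\ln2\cdot[1-\binent(\alpha)]$, at the price of a much
deeper theorem. We have not determined the optimal function at any noise level
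$\alpha\in(0,\frac12)$, nor addressed the conjecture of \cite{WS} that no
sequence of functions is asymptotically optimal at all noise levels. It would
be interesting to know whether the optimum is always attained, asymptotically,
by a weighted majority in which a few coordinates have large weights and the
others have equal small ones.

\appendices

\section{Miscellaneous Proofs}\label{app:proofs}

\begin{IEEEproof}[Proof of Lemma \ref{lem:posterior}]
Given $Y^n=y^n$, the $X_k$ are independent signs with means $\rho y_k$ and
common variance $1-\rho^2>0$. By the Berry--Esseen theorem
(Lemma~\ref{lem:BE}), both $\P[S(X^n)>0|y^n]$ and $\P[S(X^n)\ge0|y^n]$ are
within $C/\sqrt{n(1-\rho^2)}$ of $\Phi(\sigma S(y^n)/\sqrt n)$. For any
tie-breaking rule, $\P[\maj(X^n)=1|y^n]$ lies between these two probabilities.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:polya}]
The left-hand side is the standard Gaussian measure of the square
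$[-|t|,|t|]^2$. The density decreases with the distance from the origin, so the
centered disc of the same area has at least this measure. That disc has squared
radius $r^2=4t^2/\pi$ and measure $1-e^{-r^2/2}$.
\end{IEEEproof}

\section{Useful Results}

\begin{lem}[Sheppard's formula \cite{Sheppard}]\label{lem:sheppard}
If $N$ and $N'$ are jointly Gaussian with zero means, unit variances and
correlation $\rho$, then $\P[NN'<0]=\arccos(\rho)/\pi$.
\end{lem}

\begin{lem}[{Berry--Esseen \cite[Section XVI.5, Theorem 2]{Feller}}]\label{lem:BE}
There is an absolute constant $C$ with the following property. If
$\xi_1,\ldots,\xi_n$ are independent, have zero means, satisfy $|\xi_k|\le2$,
and have total variance $s^2>0$, then
$\left|\P\left[\sum_k\xi_k\le ts\right]-\Phi(t)\right|\le C/s$ for all real
$t$. Since $\Phi$ is continuous, the same bound holds for
$\P\left[\sum_k\xi_k<ts\right]$.
\end{lem}

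\end{document}
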